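# Unconditional uniqueness and sharp solvability conditions for the diffusive Hamilton–Jacobi equation with unbounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that classical solutions of the Cauchy–Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$ are unique without any growth or sign assumption. This holds for all $p>1$ in every convex domain, and for $p>2$ in every open set. In the half-space with $p>2$, we extend Chabi's existence theorem to data that reach or cross the singular steady state. We also give an explicit necessary condition for solvability, show that it is sharp to first order at that steady state, and compute the blow-up time caused by growth at infinity.

## 1. Introduction

Let $p>1$ and put
$$\beta=\frac1{p-1},\quad q=1+\beta,\quad \alpha=1-\beta,\quad k=(p-1)p^{-q},\quad \mathcal Pu=u_t-\Delta u-|\nabla u|^p .$$
Let $\Omega\subset\mathbb R^n$ be open, and let $u\in C^{2,1}(\Omega\times(0,T))\cap C(\overline\Omega\times[0,T))$. We call $u$ a *supersolution* if $\mathcal Pu\ge0$, and a *solution* if $\mathcal Pu=0$ and $u=0$ on $\partial\Omega$. Nothing is assumed at infinity. Initial data $u_0=u(\cdot,0)$ are always continuous and vanish on $\partial\Omega$.

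Write $H=\{x_n>0\}$ and $\Gamma_R=\{0<x_n<R\}$. A solution in $H$ is *regular* if $\nabla u$ is bounded on $\Gamma_R\times[t_1,t_2]$ for all $R>0$ and $0<t_1<t_2<T$. For $p>2$ the singular steady state is
$$U(x_n)=\alpha^{-1}\beta^\beta x_n^{\alpha},\qquad -U''=(U')^p,\qquad p\,(U')^{p-1}=q/x_n .$$

### 1.1. Previous results

The best results I know in the half-space are due to Chabi [C].

* For $p>2$, if $0\le u_0\le C(1+x_n)^q$ and $\limsup_{x_n\to0}\sup_{x'}u_0/U<1$, there is a maximal regular solution. If it is not global, then $\|(1+x_n)^{-q}u(t)\|_\infty+\|\nabla u(t)\|_{L^\infty(\Gamma_1)}$ blows up. This is the main theorem of [C]. An analogue holds for $p\le2$ under the same growth bound.
* Uniqueness holds among solutions with $0\le u\le C(1+x_n)^q$ that tend to $0$ uniformly at $\partial H$.
* No nonnegative solution exists if $u_0/x_n^q\to\infty$ as $x_n\to\infty$, uniformly in $x'$.

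In $\mathbb R^n$ with $p=2$, unconditional uniqueness is Widder's theorem [W, A] applied to $e^u$. For $p\ne2$, the results I know need a growth bound or a one-sided bound. Gladkov, Guedda and Kersner [GGK] treat the line under an upper bound of order $|x|^q$. Da Lio and Ley [DL] prove comparison under two-sided bounds of that order. Barles, Quaas and Rodríguez-Paredes [BQR] prove comparison in general domains for $p>2$, for functions that are bounded above (in our sign convention). For $p\le2$, Quaas and Rodríguez-Paredes [QR] study solutions bounded above, with a source term, and leave uniqueness open.

### 1.2. New results

**Theorem 1 (unconditional comparison).** Assume either that $p>1$ and $\Omega$ is convex, or that $p>2$ and $\Omega$ is any open set. Let $u$ be a solution and $v$ a supersolution on $(0,T)$, with $v\ge0$ on $\partial\Omega$ and $v(\cdot,0)\ge u(\cdot,0)$. Then $u\le v$. In particular, each initial datum has at most one solution.

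This covers $H$ and $\mathbb R^n$ for every $p>1$. The remaining theorems concern $\Omega=H$. Define
$$L(u_0)=\limsup_{x_n\to\infty}\ \sup_{x'}\frac{u_0^+}{x_n^q},\qquad T_*=\Big(\frac{k}{L(u_0)}\Big)^{p-1}\in[0,\infty].$$
For $z\in\partial H$ define
$$\mathcal G\psi(z,t)=t^{-\frac{n+2}2}\int_H\psi(y)\,y_n^q\,e^{-|y-z|^2/4t}\,dy,\qquad \gamma(\psi)=\limsup_{t\to0}\ \sup_{z\in\partial H}\mathcal G\psi(z,t).$$
Let $\Psi$ be the set of $\psi\in C(\overline H)\cap C^1(H)$ that vanish on $\partial H$ and have $x_n^\beta|\nabla\psi|$ bounded.

**Theorem 2 (necessary conditions).** Let $p>2$, and suppose a solution with datum $u_0$ exists on $(0,T)$.

1. We have $u_0\le C(n,p)(x_n^\alpha+T^{-\beta}x_n^q)$ and $T\le T_*$.
2. If $u_0$ is bounded below, then $\mathcal G(u_0-U)\le0$ on $\partial H\times(0,T)$. In particular, there is no half-ball $B_R(z)\cap H$, $z\in\partial H$, on which $u_0\ge U$ and $u_0\not\equiv U$.

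**Theorem 3 (existence and blow-up).** Let $p>2$ and $u_0\le C(1+x_n)^q$; no lower bound is required. Assume that one of the following holds for some $a>0$.

* **(A)** $u_0\le U$ in $\Gamma_a$, and $u_0\le U-\delta$ in $\{a-\delta\le x_n\le a\}$ for some $\delta\in(0,a)$.
* **(B)** $u_0\le U+\varepsilon\psi$ in $\Gamma_a$, where $\psi\in\Psi$, $\gamma(\psi)<0$, and $0<\varepsilon\le\varepsilon_0$ for a suitable $\varepsilon_0=\varepsilon_0(n,p,\psi)>0$.

Then a regular solution exists on a maximal interval $(0,T_{\max})$, and it is unique among all solutions. Moreover $T_{\max}\le T_*$, and
$$L(u(t))=k\,(T_*-t)^{-\beta}\qquad(0\le t<T_{\max}).\tag{1.1}$$
If $T_{\max}<T_*$, then $u\le C(1+x_n)^q$ on $H\times[0,T_{\max})$, and for every $\rho>0$ we have $\|\nabla u(t)\|_{L^\infty(\Gamma_\rho)}\to\infty$ as $t\to T_{\max}$.

For $p\le2$ the data may also grow in the tangential directions.

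**Theorem 4.** Let $1<p\le2$ and put
$$\overline L=\limsup_{|x|\to\infty}\frac{u_0^+(x)}{|x|^q},\qquad \underline L=\limsup_{|x|\to\infty,\ x_n>1}\ \frac{\min_{\overline B_1(x)}u_0^+}{|x|^{q}} .$$
If $\overline L<\infty$, a unique solution exists on $(0,(k/\overline L)^{p-1})$. No solution exists on $(0,T)$ if $T>(k/\underline L)^{p-1}$. Thus the life span is known exactly when $\underline L=\overline L$.

### 1.3. Consequences

**The main theorem of [C] is a special case.** Its data satisfy (A). The solution is nonnegative by Theorem 1, and it lies in the uniqueness class of [C] by (3.1) below. Theorem 3 also sharpens the blow-up alternative: the weighted norm can blow up only at the explicit time $T_*$.

**A necessary and sufficient condition.** Let $p>2$ and let $u_0=u_0(x_n)$ be bounded below. Suppose that on some interval $(0,a)$ the function $u_0-U$ does not change sign and is not identically zero. Then a local solution exists if and only if $u_0\le U$ on $(0,a)$ and $u_0\le C(1+x_n)^q$. That solution is regular for small times.

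**The boundary threshold is not pointwise.** Let $p>2$, $\psi\in\Psi$ and $u_0=U+\varepsilon\psi$, with $\varepsilon>0$ small. There is a regular solution if $\gamma(\psi)<0$, and no solution at all if $\gamma(\psi)>0$.

For example, take $\psi=x_n^\alpha(M\cos(\omega\log x_n)-1)$ with $M,\omega>0$. Since $\alpha+q=2$, the number $\gamma(\psi)$ has the sign of $M|\Gamma(\frac{3+i\omega}2)|-\Gamma(\frac32)$. The threshold is therefore
$$M_\omega=\Big(\frac{\cosh(\pi\omega/2)}{1+\omega^2}\Big)^{1/2}>1 .$$
For $1<M<M_\omega$ a regular solution exists although $\limsup_{x_n\to0}u_0/U>1$.

Theorems 2 and 3 do not characterize all admissible data. In particular, they do not decide in general the case $\gamma(\psi)=0$, or large oscillations about $U$.

### 1.4. Origin of the methods

Barriers that become infinite on a boundary go back to Lasry and Lions [LL]; see also [BV]. Proposition 3.2 combines a point-selection argument in the spirit of [PQS] with the idea of the classical Carleson estimate. Comparison with $U$ and linearization at $U$ are standard in the one-dimensional blow-up theory [PS, MS]. The main new device is the barrier of Section 4, which is built from the solution itself.

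## 2. Tools

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, with $d=\infty$ if $\Omega=\mathbb R^n$. The equation is invariant under $u\mapsto r^{-\alpha}u(x_0+ry,t_0+r^2s)$.

We use the elementary comparison principle on bounded sets. It needs no gradient bound, because the two gradients agree at an interior maximum of a difference.

We also use the Bernstein estimate of Souplet and Zhang [SZ], in rescaled form. If $\mathcal Pu=0$ and $u\le M$ in $Q_r(x,t)$, then
$$|\nabla u(x,t)|\le C(n,p)\,r^{-1}\big(M-u(x,t)+r^\alpha\big).\tag{2.1}$$
It implies
$$|\nabla u(x,t)|\le C(n,p)\,r^{-1}\sup_{Q_r(x,t)}|u| .\tag{2.2}$$
To see this, scale to $r=1$. If $\sup|u|\ge1$, use (2.1). Otherwise (2.1) bounds $\nabla u$ in $Q_{1/2}$. Then $u$ solves a linear equation with bounded drift there, and linear interior estimates give (2.2).

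**Lemma 2.1 (moving balls).** Let $v$ be a supersolution and $0\le t_0<t_1<T$. Let $\xi:[t_0,t_1]\to\mathbb R^n$ and $r:[t_0,t_1]\to[0,\infty)$ be continuous, and $C^1$ with $r>0$ on $(t_0,t_1)$. Assume $\xi(t)\in\Omega$ for $t<t_1$ close to $t_1$, and put $K_t=\overline B_{r(t)}(\xi(t))$.

Suppose $v(\cdot,t_0)\ge m$ on $K_{t_0}\cap\overline\Omega$, and $v(\cdot,t)\ge m$ on $K_t\cap\partial\Omega$ for $t_0<t<t_1$. Then for every $\varepsilon>0$,
$$v(\xi(t_1),t_1)\ge m-\int_{t_0}^{t_1}\Big[(1+\varepsilon)k|\dot\xi|^q+C(n,p,\varepsilon)\big(|\dot r|^q+r^{-q}\big)\Big]dt .$$

*Proof.* By continuity of $v$, it suffices to work on compact subintervals of $(t_0,t_1)$, with $m$ lowered by an amount tending to $0$. So assume that $\xi,r$ are $C^1$ and $r>0$ on $[t_0,t_1]$.

Fix $N$ with $p(N+1)>N+2$, and put $\phi(y)=(1-|y|^2)^{-N}-1$ for $|y|<1$. Convexity gives $0\le\phi\le|\nabla\phi|$. The choice of $N$ gives $\Delta\phi\le\delta|\nabla\phi|^p+C_\delta$ for each $\delta\in(0,1)$. Let $c(t)$ be the integrand in the statement, and set
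$$z=m-r^\alpha\phi\Big(\frac{x-\xi}{r}\Big)-\int_{t_0}^tc,\qquad g=|\nabla z|=r^{-\beta}|\nabla\phi| .$$
Since $\sup_{g\ge0}(Ag-\lambda g^p)=k\lambda^{-\beta}A^q$, we have
$$\mathcal Pz\le(|\dot\xi|+C|\dot r|)g-(1-\delta)g^p+C_\delta r^{-q}-c\le k(1-\delta)^{-\beta}(|\dot\xi|+C|\dot r|)^q+C_\delta r^{-q}-c .$$
This is nonpositive if $\delta$ is small and $C(n,p,\varepsilon)$ is large. Also $z\le m$, and $z\to-\infty$ as $|x-\xi|\to r$. Comparison gives $z\le v$. Evaluate at $(\xi(t_1),t_1)$. ∎

**Lemma 2.2 (boundary estimate).** There are $c_0\in(0,1]$ and $C_0\ge1$, depending only on $n,p$, with the following property. Let $\Omega$ be convex, $x\in\Omega$, $M>0$ and $D=Q_r(x,t)\cap(\Omega\times\mathbb R)$. Let $w\in C^{2,1}(D)\cap C(\overline D)$ satisfy $w\le M$, and $w\le0$ on $\partial\Omega$. Assume either that $w_t\le\Delta w$, or that $\mathcal Pw\le0$ and $M\le c_0r^\alpha$. Then
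$$w(x,t)\le C_0M\,d(x)/r .$$

*Proof.* Scale to $r=1$, $t=0$. We may assume $d(x)<1$. By convexity there is an affine function $\ell$, positive in $\Omega$, with $|\nabla\ell|=1$ and $\ell(x)=d(x)$. Put
$$\omega(y,s)=|y-x|^2-s+(n+1)\,\ell(y)(4-\ell(y)).$$
In $D$ we have $\omega\ge0$, $\omega_s-\Delta\omega=1$ and $|\nabla\omega|\le4n+6$. Moreover $\omega\ge1$ where $|y-x|=1$ or $s=-1$. For $M\le c_0$ with $c_0$ small, $\mathcal P(M\omega)\ge0$. In both cases comparison gives $w(x,0)\le M\omega(x,0)\le4(n+1)M\,d(x)$. ∎

**Corollary 2.3.** Let $u$ be a solution in a convex domain $\Omega\ne\mathbb R^n$. Then
$$u\ge-C(n,p)\big(d\,t^{-\beta/2}+d^q\,t^{-\beta}\big).\tag{2.3}$$
If $p\le2$, $r^2<t$, and $u\le M$ on the part of $Q_r(x,t)$ over $\Omega$, then
$$u(x,t)\le C(n,p,M,r)\,d(x).\tag{2.4}$$

*Proof.* Apply Lemma 2.1 on $[0,t]$ with $m=0$ and constant radius $\sqrt t$. Let the center move at constant speed from $x-(d(x)+2\sqrt t)\nabla\ell$ to $x$, with $\ell$ as above. The initial ball misses $\overline\Omega$, so
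$$u\ge-C(t^{\alpha/2}+d^qt^{-\beta}).$$
This gives (2.3) where $d\ge\sqrt t$. Where $d<\sqrt t$, apply Lemma 2.2 to the subcaloric function $-u$, with $r=\sqrt t/2$ and $M=Ct^{\alpha/2}$.

For (2.4) with $p<2$, note that $\alpha<0$. Decrease $r$ until $M\le c_0r^\alpha$, and apply Lemma 2.2 to $u$. For $p=2$, apply it to the caloric function $e^u-1$. ∎

## 3. Bounds satisfied by every solution

**Proposition 3.1.** Let $p>2$ and let $\Omega\neq\mathbb R^n$ be open. Every solution satisfies
$$u\le C(n,p)\big(d^\alpha+d^q(T-t)^{-\beta}\big)\quad\text{in }\Omega\times[0,T).\tag{3.1}$$

In $H$, this was known for ancient solutions [CS], and for nonnegative solutions with an extra term that is singular at $t=0$ [C].

*Proof.* Fix $(x,t)$. Let $z\in\partial\Omega$ be nearest to $x$, and put $d=d(x)$ and $\sigma=\min\{d^2,(T-t)/2\}$. At time $t+\sigma s$, $0\le s\le1$, take
$$\xi=z+\sqrt{1-s}\,(x-z),\qquad r=\tfrac12\sqrt{\sigma s(1-s)} .$$
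For $s<1$ these closed balls lie in $B_d(x)\subset\Omega$. Since $q<2$, the integral in Lemma 2.1 converges, and
$$0=u(z,t+\sigma)\ge u(x,t)-C(d^q\sigma^{-\beta}+\sigma^{\alpha/2}).$$
This gives (3.1). ∎

**Proposition 3.2.** Let $p,\Omega,u$ be as in Theorem 1, and put $\tau=\min\{1,T/3\}$. There are $A\ge1$ and $\mu\in[0,\beta)$, with $\mu\ge\beta-1$, such that
$$u\le A\langle x\rangle^q\,t^{-\mu}\quad\text{in }\Omega\times(0,\tau].\tag{3.2}$$

*Proof.* For $p>2$ take $\mu=0$. If $\Omega\ne\mathbb R^n$, use (3.1). If $\Omega=\mathbb R^n$, apply Lemma 2.1 on $[t,t+\tau]$, with the center moving at constant speed from $x$ to $0$ and with radius $\sqrt{s-t}$ at time $s$.

Now let $p\le2$, so that $\Omega$ is convex. Fix $\theta\in(1/p,1)$ and put $\mu=q-1/\theta$. Then $0\le\beta-1\le q-p<\mu<\beta$.

*Step 1: minima over balls.* Fix $\overline B_{r_0}(x_*)\subset\Omega$. We claim that
$$\min_{\overline B_\rho(x)}u(\cdot,t)\le C_1(\langle x\rangle^q+\rho^{-\mu})\quad\text{if }\overline B_\rho(x)\subset\Omega,\ \ \rho\le r_0/2,\ \ t\le\tau.\tag{3.3}$$
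Apply Lemma 2.1 for $s\in[t,t+\tau]$, with
$$\lambda=\Big(\frac{s-t}\tau\Big)^\theta,\qquad\xi=(1-\lambda)x+\lambda x_*,\qquad r=(1-\lambda)\rho+\lambda r_0\ge\rho+\frac{\lambda r_0}2 .$$
By convexity the balls stay in $\Omega$. We have $\int|\dot\lambda|^q<\infty$ because $\theta>1/p$. We have $\int r^{-q}\le C\rho^{-\mu}$ because $\theta q>1$. Finally, $u(x_*,\cdot)$ is bounded on $[\tau,2\tau]$. This proves (3.3).

*Step 2: selection of a point.* Fix $x_0\in\Omega$, and $N\ge2$ with $\mu+1/N<\beta$. Put
$$\zeta=1-|x-x_0|^2,\qquad\eta=\delta\,t\,\zeta^N .$$
We shall choose first $\Lambda\ge1$ and then $\delta\in(0,1)$, both independent of $x_0$. The function $u-\Lambda\eta^{-\mu}$ attains its maximum $m$ over $(\overline\Omega\cap B_1(x_0))\times(0,\tau]$ at some point $(x_1,t_1)$. Since $u(x_0,t)\le m+\Lambda(\delta t)^{-\mu}$, it suffices to prove $m\le C\langle x_0\rangle^q$. We may assume $m>0$, so that $x_1\in\Omega$.

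Let $r=\eta(x_1,t_1)\le\delta$. Then $\zeta(x_1)\ge r^{1/N}$ and $t_1\ge r$. Hence the relative variations of $\zeta$ and $t$ on $Q_r(x_1,t_1)$ are at most $3r^{1-1/N}$. For small $\delta$, this cylinder lies in $\{\zeta>0,\ t>0\}$, and $|\eta^{-\mu}-r^{-\mu}|\le Cr^{1-\mu-1/N}$ on it. Define
$$\tilde u(y,s)=r^{-\alpha}\big[u(x_1+ry,t_1+r^2s)-u(x_1,t_1)\big].$$
By maximality, on the part of $Q_1(0,0)$ over the rescaled domain,
$$\tilde u\le C\Lambda r^{\beta-\mu-1/N}\le c_0/2,$$
provided $\delta$ is small in terms of $\Lambda$. On the rescaled boundary, $m>0$ gives $\tilde u\le-\Lambda r^{\beta-1-\mu}\le-1$.

*Step 3: conclusion.* Apply Lemma 2.2 to $\tilde u+c_0/2$ with $M=c_0$. Since $\tilde u(0,0)=0$, it gives $d(x_1)\ge4\sigma r$, where $\sigma=1/(8C_0)$.

Now (2.1) gives $|\nabla\tilde u|\le C(1-\tilde u)$ on $\overline B_\sigma\times\{0\}$. Hence $\tilde u\ge-C_2$ on this set, with $C_2=C_2(n,p)$. Take $\delta\le r_0/2$ and apply (3.3) to $\overline B_{\sigma r}(x_1)$:
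$$u(x_1,t_1)\le C_2r^\alpha+C_1\langle x_1\rangle^q+C_1(\sigma r)^{-\mu}.$$
Since $r^\alpha\le r^{-\mu}$, the choice $\Lambda=1+C_2+C_1\sigma^{-\mu}$ yields $m\le C_1\langle x_1\rangle^q\le C\langle x_0\rangle^q$. ∎

Fix $\nu\in(\mu,\beta)$. Fix $\kappa>0$ with
$$\kappa\le\min\{\tfrac12,\ \nu-\mu,\ 1-\nu(p-1)\},$$
and with $\kappa\le(2-p)/2$ if $p<2$.

**Proposition 3.3.** In the setting of Proposition 3.2, if $p<2$, then
$$|\nabla u|^{2-p}\le Ct^\kappa V\quad\text{in }\Omega\times(0,\tau],\qquad\text{where }V=\langle x\rangle^qt^{-\nu}+u^- .\tag{3.4}$$

*Proof.* Fix $(x,t)$ and write $d=d(x)$. Let $M=C\langle x\rangle^qt^{-\mu}$, with $C$ so large that $u\le M$ on $(\Omega\cap B_1(x))\times[t/2,t]$. Note that $t^{\alpha/2}\le t^{-\mu}$ and $M\le Ct^\kappa V$.

Suppose $d\ge\sqrt t$. Then (2.1) with $r=\sqrt t/2$ gives $|\nabla u|\le CV/\sqrt t$. Since $V\ge t^{-\nu}$ and $\nu(p-1)>2-p$,
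$$|\nabla u|^{2-p}\le CV\cdot V^{1-p}\,t^{-(2-p)/2}\le CV\,t^{(2-p)/2}.$$

Suppose $d<\sqrt t$. Define $r$ by $c_0r^\alpha=M$. Enlarging the constant in $M$, we have $r\le\sqrt t/2$. At each point of $Q_{d/2}(x,t)$, Lemma 2.2 gives $u\le Cr^{-\beta}d$, and (2.3) gives $u\ge-Ct^{-\beta/2}d\ge-Cr^{-\beta}d$. By (2.2), $|\nabla u(x,t)|\le Cr^{-\beta}$. Therefore
$$|\nabla u|^{2-p}\le Cr^\alpha\le CM\le Ct^\kappa V.\qquad∎$$

## 4. Proof of Theorem 1

It suffices to prove $u\le v$ on some interval $[0,\tau_0]$ with $\tau_0>0$. Indeed, the hypotheses hold again at the end of any interval on which $u\le v$, so the largest such interval is $[0,T)$.

Keep $A,\mu,\nu,\kappa,\tau$ from Section 3. Put
$$\mathbf b=p|\nabla u|^{p-2}\nabla u,\qquad\mathcal L=\partial_t-\Delta-\mathbf b\cdot\nabla .$$
Then $\mathcal Lu=-(p-1)|\nabla u|^p$.

**Step 1: a Lyapunov function.** Let $Y_0=2A\langle x\rangle^q-t^\nu u$. By (3.2), $Y_0\ge\langle x\rangle^q+t^\nu u^-$. We compute
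$$\mathcal LY_0=(p-1)t^\nu|\nabla u|^p-\nu t^{\nu-1}u-2A\Delta\langle x\rangle^q-2A\,\mathbf b\cdot\nabla\langle x\rangle^q .$$
By (3.2), $t^{\nu-1}u\le At^{\kappa-1}\langle x\rangle^q$. By Young's inequality,
$$2A\,|\mathbf b\cdot\nabla\langle x\rangle^q|\le\tfrac{p-1}2t^\nu|\nabla u|^p+Ct^{-\nu(p-1)}\langle x\rangle^q .$$
Hence $\mathcal LY_0\ge\frac{p-1}2t^\nu|\nabla u|^p-Ct^{\kappa-1}Y_0$. For large $\Lambda$, the function $Y=e^{\Lambda t^\kappa}Y_0\ge1$ therefore satisfies
$$\mathcal LY\ge\tfrac{p-1}2t^\nu|\nabla u|^p+t^{\kappa-1}Y,\qquad|\nabla Y|\le C(Y+t^\nu|\nabla u|).\tag{4.1}$$

We claim that
$$|\nabla Y|^2\le C_*\,t^\kappa\,Y\mathcal LY .\tag{4.2}$$
First, $Y^2\le t^{1-\kappa}Y\mathcal LY\le t^\kappa Y\mathcal LY$. If $p<2$, then (3.4) gives $t^\nu|\nabla u|^{2-p}\le Ct^\kappa Y$, so $t^{2\nu}|\nabla u|^2\le Ct^\kappa Y\mathcal LY$. If $p\ge2$, the same bound follows from $|\nabla u|^2\le1+|\nabla u|^p$ and $\kappa\le\nu$. This proves (4.2).

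**Step 2: a barrier.** Fix $m>\max\{1,2\beta\}$ with $m(p-1)\ge1+2\nu/\kappa$. Then fix $\tau_0\le\tau$ with $(m+1)C_*\tau_0^{\kappa/2}\le\frac12$. For large $K$, consider the bounded set $\{Y<K\}\subset\overline\Omega\times[0,\tau_0]$. On it define
$$G=G(Y)=K^{2\beta}\Big(\frac Y{K-Y}\Big)^m,\qquad\rho=1-\frac YK .$$
Direct computation gives
$$G'=\frac{mG}{Y\rho},\qquad G''\le\frac{(m+1)G'}{Y\rho}\le\frac{2(G')^2}G .\tag{4.3}$$
Put $h=|\nabla G|$. Then
$$-\mathcal P(u-G)=G'\mathcal LY-G''|\nabla Y|^2+D,$$
where
$$D=|\nabla u-\nabla G|^p-|\nabla u|^p+\mathbf b\cdot\nabla G\ \ge\ c(p)\,h^2(|\nabla u|+h)^{p-2}.$$
The last inequality is the standard strict convexity estimate for $|\cdot|^p$.

We show that $\mathcal P(u-G)<0$ when $K$ is large. Constants below do not depend on $K$. Since $D\ge0$, we need only consider points where
$$G''|\nabla Y|^2\ge G'\mathcal LY.\tag{4.4}$$
At such a point, (4.2) and (4.3) give $\rho\le(m+1)C_*t^\kappa$. Thus
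$$2\rho\le t^{\kappa/2}\le1,\qquad G\ge K^{2\beta}(2\rho)^{-m}.\tag{4.5}$$
We have $G'\mathcal LY>0$ and $G''|\nabla Y|^2\le2h^2/G$. So it suffices to prove $D\ge2h^2/G$.

*Case $p\ge2$.* By (4.4) and (4.1), $2h^2/G\ge G'Y\ge G$. For large $K$, (4.5) then gives $h\ge1$, and $D\ge c(p)h^2\ge2h^2/G$.

*Case $p<2$.* By (4.1) and (4.3), $|\nabla u|+h\le CG\rho^{-1}(1+|\nabla u|)$. By (3.4), $(1+|\nabla u|)^{2-p}\le CKt^{-\nu}$. Using (4.5),
$$(|\nabla u|+h)^{2-p}\le CKG^{2-p}(2\rho)^{-1-2\nu/\kappa}\le\frac{CG}K .$$
The last step uses $G^{p-1}\ge K^2(2\rho)^{-m(p-1)}$. Hence $D\ge cKh^2/G\ge2h^2/G$ for large $K$.

**Step 3: comparison.** The function $u-G-v$ tends to $-\infty$ as $Y\to K$. It is negative at $t=0$ and on $\partial\Omega$. At a maximum point with $x\in\Omega$ and $t>0$, we would have $\mathcal P(u-G)\ge\mathcal Pv\ge0$, contrary to Step 2. Thus $u\le v+G$ on $\{Y<K\}$.

Since $m>2\beta$, we have $G\to0$ at each fixed point as $K\to\infty$. Hence $u\le v$ for $t\le\tau_0$. ∎

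## 5. Proof of Theorem 2

In this section $p>2$ and $\Omega=H$.

**Part 1.** The pointwise bound is (3.1) at $t=0$. Next let $0<t<T$ and $x_n,y_n\ge\sqrt t$. Apply Lemma 2.1 along the segment from $y$ to $x$, at constant speed, with radius $\sqrt s/2$ at time $s$. It gives
$$u(x,t)\ge u_0(y)-(1+\varepsilon)k|x-y|^qt^{-\beta}-C_\varepsilon t^{\alpha/2}.\tag{5.1}$$
Take $x=(y',\sqrt t)$. By (3.1), the left side is bounded above uniformly in $y'$. Divide by $y_n^q$, let $y_n\to\infty$, and then let $\varepsilon\to0$. We get $L(u_0)\le kt^{-\beta}$. Hence $T\le T_*$.

**The linearized semigroup.** The linearization of the equation at $U$ is $w_t=\mathcal Bw$, where
$$\mathcal B=\Delta+\frac q{x_n}\partial_n .$$
Its semigroup $S_t$ is the product of the heat semigroup in $x'$ and the Bessel semigroup of dimension $q+1$ in $x_n$; see [RY, Ch. XI, §1]. By Poisson's integral for the modified Bessel function, the kernel of the latter is
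$$c\,t^{-\frac{q+1}2}e^{-\frac{x_n^2+r^2}{4t}}\Big(\int_0^\pi e^{\frac{x_nr\cos\vartheta}{2t}}\sin^{q-1}\vartheta\,d\vartheta\Big)r^q\,dr .$$
In the variables $(y_n,\rho)=(r\cos\vartheta,r\sin\vartheta)$, this reads
$$S_t\psi=\int_0^\infty e^{t\Delta}\psi_\rho\,d\mathfrak m_t(\rho),\qquad\psi_\rho(y)=\psi\Big(y',\sqrt{y_n^2+\rho^2}\Big).\tag{5.2}$$
Here $e^{t\Delta}$ is the heat semigroup of $\mathbb R^n$, and $\mathfrak m_t$ is the probability measure proportional to $\rho^{q-1}e^{-\rho^2/4t}d\rho$.

For $\psi\in C(\overline H)$ of polynomial growth, $S_t\psi$ is continuous on $\overline H\times[0,\infty)$ and solves $w_t=\mathcal Bw$ with datum $\psi$. Moreover, for some $c>0$,
$$S_t\psi(z)=c\,t^{\alpha/2}\,\mathcal G\psi(z,t)\qquad(z\in\partial H).\tag{5.3}$$

**Part 2.** Lemma 2.1 with a fixed unit ball gives $u\ge\inf u_0-Ct$. By convexity of $|\cdot|^p$, we have $(\partial_t-\mathcal B)(u-U)\ge0$. For $j\ge1$ and $\eta>0$ put $\psi_j=\min\{u_0-U,j\}$ and
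$$Z=u-U-S_t\psi_j+\eta\big(x_n^{-\beta}+|x|^2+(2n+5)t\big).$$
Since $\mathcal Bx_n^{-\beta}=0$ and $\mathcal B|x|^2=2n+2q$, we have $(\partial_t-\mathcal B)Z>0$. Also $Z>0$ at $t=0$, and $Z\to+\infty$ as $x_n\to0$ or $|x|\to\infty$, locally uniformly in $t$. Hence $Z\ge0$.

Let $\eta\to0$, and then $x\to z\in\partial H$. This gives $S_t\psi_j(z)\le0$. By (5.3) and monotone convergence, $\mathcal G(u_0-U)\le0$.

Finally, suppose $u_0\ge U$ and $u_0\not\equiv U$ on $B_R(z)\cap H$. In the integral defining $\mathcal G(u_0-U)(z,t)$, this half-ball contributes at least $ce^{-R_1^2/4t}$ for some $R_1<R$. For $t\le1$, its complement contributes at least $-Ce^{-R^2/4t}$. The integral is then positive for small $t$, a contradiction. ∎

## 6. Existence

Throughout this section $\Omega=H$.

### 6.1. A construction lemma

The supersolution in the next lemma need not vanish on $\partial H$.

**Lemma 6.1.** Let $v\ge0$ be a supersolution on a finite interval $(0,\tau)$, with $v(\cdot,0)\ge u_0$. If $p>2$, assume also that $v\le C(1+x_n)^q$, and that there are continuous functions $s,\eta:[0,\tau]\to[0,\infty)$, positive on $(0,\tau]$, such that
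$$u_0\le U\ \text{ for }x_n\le s(0),\qquad v\le U-\eta(t)\ \text{ for }x_n=s(t),\ 0<t<\tau.\tag{6.1}$$
Then a solution with datum $u_0$ exists on $(0,\tau)$. It is regular if $p>2$.

*Proof.* *Step 1: approximation.* Choose $\phi_j\in C_c^\infty(H)$ with $\phi_j\le u_0^+$ and $\phi_j\to u_0$ locally uniformly on $\overline H$. For example, cut off and mollify $(u_0-1/j)^+-(u_0+1/j)^-$.

The standard local theory [QS, §35] gives solutions $u_j$ with data $\phi_j$ on maximal intervals $(0,T_j)$. They satisfy $|u_j|\le\|\phi_j\|_\infty$. The gradient $\nabla u_j$ is bounded on $H\times[0,T']$ for $T'<T_j$, and it becomes unbounded as $t\to T_j$ if $T_j<\infty$. By Theorem 1, $u_j\le v$.

*Step 2: a boundary bound for $p>2$.* Let $0<t_1<\tau$. We claim that
$$u_j\le C(t_1)\,x_n\quad\text{for }x_n\le s(t),\ \ t_1\le t<\min\{\tau,T_j\},\tag{6.2}$$
with $C(t_1)$ independent of $j$.

On $\{0<x_n<s(t)\}$ we may compare $u_j$ with any bounded supersolution $\bar u$. To justify this, maximize $u_j-\bar u-\epsilon(\langle x'\rangle+\Lambda t)$ for $t\le T'<\min\{\tau,T_j\}$. At an interior maximum, $|\nabla u_j-\nabla\bar u|\le\epsilon$. Since $\nabla u_j$ is bounded, this is impossible when $\Lambda$ is large, independently of $\epsilon\in(0,1)$.

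With $\bar u=U$, condition (6.1) gives $u_j\le U$ for $x_n\le s(t)$.

Next put $t_0=t_1/2$, $R=\max s$ and $\epsilon_1=\min\{U(1),\,U'(R+1),\,\min_{[t_0,\tau]}\eta\}$. For $0\le y\le R$ and $t>t_0$ define
$$W(y,t)=\epsilon_1\operatorname{erfc}\Big(\frac{R+1-y}{2\sqrt{t-t_0}}\Big),\qquad h(t)=U^{-1}(W(0,t)).$$
Then $W_t=W_{yy}$, $0<W\le\epsilon_1$ and $0\le W_y\le\epsilon_1$. The function $h$ is increasing, with $0<h\le1$. Set
$$\bar u=U(x_n+h(t))-W(x_n,t).$$
With $U'$ evaluated at $x_n+h$, we have $0\le W_y\le U'$. Therefore
$$\mathcal P\bar u=\dot h\,U'+(U')^p-(U'-W_y)^p\ge0 .$$
Moreover $\bar u=U$ at $t=t_0$, $\bar u=0$ at $x_n=0$, and $\bar u\ge U-\eta$ at $x_n=s(t)$. Hence, for $t\ge t_1$,
$$u_j\le\bar u\le U(x_n+h)-U(h)\le U'(h(t_1))\,x_n .$$
This proves (6.2).

*Step 3: $T_j\ge\tau$.* Suppose $T_j<\tau$. Combine (2.3) with (6.2) if $p>2$, or with (2.4) if $p\le2$. This gives $|u_j|\le C_j\min\{x_n,1\}$ for $T_j/2\le t<T_j$. By (2.2), $\nabla u_j$ stays bounded as $t\to T_j$, a contradiction.

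*Step 4: the limit.* The $u_j$ are bounded above by $v$. They are locally uniformly bounded below, by Lemma 2.1 with fixed balls. By (2.2) and interior parabolic estimates, a subsequence converges in $C^{2,1}_{\rm loc}(H\times(0,\tau))$ to a function $u$ with $\mathcal Pu=0$.

Estimates (2.3), (2.4) and (6.2) give $|u|\le Cx_n$ locally in $\overline H\times(0,\tau)$. So $u$ vanishes continuously on $\partial H$ for $t>0$. If $p>2$, this bound is uniform on each $\Gamma_R\times[t_1,t_2]$, and (2.2) shows that $u$ is regular.

It remains to check the initial condition. Fix $x_0\in\overline H$ and $\epsilon>0$. Choose $\rho$ such that $|\phi_j-u_0(x_0)|\le\epsilon$ on $\overline B_{2\rho}(x_0)\cap\overline H$ for large $j$. On $(B_\rho(x_0)\cap H)\times(0,\tau/2)$ we have
$$-\epsilon-C\rho^{-q}t\ \le\ u_j-u_0(x_0)\ \le\ \epsilon+\Lambda|x-x_0|^2+\Lambda't .$$
The lower bound is Lemma 2.1 with fixed balls of radius $\rho$. The upper bound follows by comparison. First choose $\Lambda$, using $u_j\le v$, so that it holds on $|x-x_0|=\rho$. Then choose $\Lambda'$ so that the right side is a supersolution. Both choices are independent of $j$. Thus $u(x,t)\to u_0(x_0)$ as $(x,t)\to(x_0,0)$. ∎

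### 6.2. Local existence in Theorem 3

Let $f\in C^2([0,\infty))$ be nonnegative, and equal to a multiple of $(1+x_n)^q$ for large $x_n$. For large $\Lambda$,
$$v_f=f(x_n)+\Lambda t(1+x_n)^q$$
is a supersolution on $(0,1/\Lambda)$. Indeed, on that interval $|\nabla v_f|^p+|\Delta v_f|\le C_f(1+x_n)^q$, with $C_f$ independent of $\Lambda$.

**Case (A).** Decreasing $\delta$, we may assume $u_0^+\le U-\delta$ for $a-\delta\le x_n\le a$. Let $s_0=a-\delta/2$. Choose $f$ as above with $f(x_n)\ge u_0^+(x)$ and $f(s_0)=U(s_0)-\delta$. For small $\tau$, Lemma 6.1 applies with $v=v_f$, $s\equiv s_0$ and $\eta\equiv\delta/2$. The existence time depends only on $p$, $a$, $\delta$ and the constant in $u_0\le C(1+x_n)^q$.

**Case (B).** Write $R=x_n+\sqrt t$.

*Linear estimates.* We have $|\psi|\le Cx_n^\alpha$ and $|\nabla\psi_\rho|\le C|x_n|^{-\beta}$, with $\beta<1$. So (5.2) and the Gaussian bounds for the heat kernel give
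$$|S_t\psi|\le CR^\alpha,\qquad|\nabla S_t\psi|\le CR^{-\beta},\qquad|D^2S_t\psi|\le Ct^{-1/2}R^{-\beta}.$$
The expression (5.2) is even in $x_n$, so $\partial_nS_t\psi=0$ on $\partial H$. Hence $|\partial_nS_t\psi|\le Cx_nR^{-q}$.

The function $\chi=(x_n^2+8t)^{\alpha/2}$ satisfies
$$\chi_t-\mathcal B\chi\ge\alpha(3-q)(x_n^2+8t)^{-q/2}.$$
Put $w=S_t\psi+\delta_1\chi$, with $\delta_1>0$. Then
$$|w|\le CR^\alpha,\quad|\nabla w|\le CR^{-\beta},\quad|\partial_nw|\le Cx_nR^{-q},\quad w_t-\mathcal Bw\ge cR^{-q}.\tag{6.3}$$
By $\gamma(\psi)<0$, (5.3) and the gradient bound, we can fix small $\delta,\delta_1,\sigma_1>0$ such that
$$w\le-3\delta\,t^{\alpha/2}\quad\text{for }x_n=\sigma_1\sqrt t\text{ and small }t.\tag{6.4}$$

*A nonlinear supersolution.* Fix $\theta\in(1,1/\alpha)$ and put $\sigma=\varepsilon^\theta$. Then $\sigma/\varepsilon\to0$ and $\varepsilon\sigma^{-\alpha}\to0$ as $\varepsilon\to0$. Define
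$$X=x_n+\sigma\sqrt t,\qquad\bar u=U(X)+\varepsilon w .$$
Since $\sigma R\le X\le R$, for small $\varepsilon$ we have $\bar u\ge0$ and $\varepsilon|\nabla w|\le U'(X)$. Taylor's formula gives
$$|\nabla\bar u|^p\le U'(X)^p+\varepsilon\frac qX\,\partial_nw+C\varepsilon^2X^{-\alpha}R^{-2\beta}.$$
Using (6.3) and $\frac1{x_n}-\frac1X=\frac{\sigma\sqrt t}{x_nX}$, we obtain
$$\mathcal P\bar u\ge\Big[\frac{c\,\sigma}{\sqrt t\,X^\beta}-\frac{C\varepsilon\sigma\sqrt t}{XR^q}\Big]+\Big[\frac{c\,\varepsilon}{R^q}-\frac{C\varepsilon^2}{X^\alpha R^{2\beta}}\Big].$$
In each bracket, the ratio of the second term to the first is at most $C\varepsilon\sigma^{-\alpha}$. So $\mathcal P\bar u\ge0$ for small $\varepsilon$.

For $x_n=\sigma_1\sqrt t$ and small $t$, (6.4) and the concavity of $U$ give
$$\bar u-U(x_n)\le(C\sigma\sigma_1^{-\beta}-3\delta\varepsilon)\,t^{\alpha/2}\le-2\delta\varepsilon\,t^{\alpha/2},$$
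again for small $\varepsilon$. These smallness conditions define $\varepsilon_0$.

*Growth at infinity.* We have $\bar u(\cdot,0)=U+\varepsilon\psi+\varepsilon\delta_1x_n^\alpha$. So $(1-\lambda)\bar u(\cdot,0)\ge U+\varepsilon\psi$ for some $\lambda\in(0,1)$. Choose $f$ with $f=0$ on $[0,a/2]$ and $\lambda f(x_n)\ge u_0(x)$ for $x_n\ge a$. By convexity,
$$v=(1-\lambda)\bar u+\lambda v_f$$
is a nonnegative supersolution for small $t$, and $v(\cdot,0)\ge u_0$. For $x_n=\sigma_1\sqrt t$ and small $t$,
$$v\le\bar u+Ct\le U-\delta\varepsilon\,t^{\alpha/2}.$$
Lemma 6.1 applies with $s=\sigma_1\sqrt t$ and $\eta=\delta\varepsilon\,t^{\alpha/2}$.

### 6.3. A supersolution with the exact blow-up time

Let $\pi(x)$ denote either $x_n$ or $|x|$. For $\lambda\in(0,1)$ and $T'<\infty$ put
$$\Phi=\lambda k\,\Xi^q\,(T'-t)^{-\beta},\qquad\Xi=(R^2+\pi(x)^2)^{1/2},$$
where $R$ is now a large constant. Since $k\beta=(kq)^p=p^{-q}$,
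$$\mathcal P\Phi\ge p^{-q}(\lambda-\lambda^p)\,\Xi^q(T'-t)^{-q}-C\,\Xi^{q-2}(T'-t)^{-\beta}.$$
So $\Phi$ is a supersolution on $(0,T')$ for large $R$.

Suppose that $u_0$ is bounded above on each set $\{\pi\le\text{const}\}$, and that
$$\limsup_{\pi(x)\to\infty}\frac{u_0^+}{\pi^q}<k(T')^{-\beta}.$$
Then $\Phi(\cdot,0)\ge u_0$ if $\lambda$ is close to $1$ and $R$ is large.

### 6.4. End of the proof of Theorem 3

By Section 6.2 and Theorem 1, there is a unique maximal regular solution, and every other solution agrees with it on their common interval. Theorem 2 gives $T_{\max}\le T_*$.

For $T'<T_*$, Theorem 1 gives $u\le\Phi$ for $t<\min\{T',T_{\max}\}$, with $\pi=x_n$. Letting $T'\uparrow T_*$ yields $L(u(t))\le k(T_*-t)^{-\beta}$.

For the reverse inequality we may assume $T_*<\infty$ and $t>0$. Put $\theta=1-t/T_*$, and take $x=(y',\theta y_n)$ in (5.1). Divide by $y_n^q$, let $y_n\to\infty$, and then let $\varepsilon\to0$. We get
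$$\theta^qL(u(t))\ge kT_*^{-\beta}-k(1-\theta)^qt^{-\beta}=k\,\theta\,T_*^{-\beta}.$$
This proves (1.1).

Now let $T_{\max}<T_*$. Taking $T'\in(T_{\max},T_*)$ gives $u\le C(1+x_n)^q$ up to $T_{\max}$. Suppose that $\|\nabla u(t_i)\|_{L^\infty(\Gamma_\rho)}$ stays bounded along a sequence $t_i\uparrow T_{\max}$. Then $u(t_i)\le U/2$ in a fixed strip, so (A) holds for $u(t_i)$ with constants independent of $i$.

By Section 6.2, the regular solutions with data $u(t_i)$ exist for a time independent of $i$. By Theorem 1, they extend $u$ as a regular solution beyond $T_{\max}$. This is a contradiction. ∎

### 6.5. Proof of Theorem 4

For each $T'<(k/\overline L)^{p-1}$, apply Lemma 6.1 with $v=\Phi$ and $\pi=|x|$. By Theorem 1 the resulting solutions agree. This gives existence and uniqueness.

Conversely, let $u$ be a solution on $(0,T)$, and let $0<t<T$ and $y_n>1$. In Lemma 2.1, move a unit ball at constant speed from $y$ to $2e_n$:
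$$u(2e_n,t)\ge\min_{\overline B_1(y)}u_0-(1+\varepsilon)k|y-2e_n|^qt^{-\beta}-C_\varepsilon t .$$
Divide by $|y|^q$, let $|y|\to\infty$, and then let $\varepsilon\to0$. We get $\underline L\le kt^{-\beta}$. Hence $T\le(k/\underline L)^{p-1}$. ∎
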